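\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=$(\roman*)$}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{The Price of Strategic Analogy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks how much revenue a seller gives up by using only mechanisms that are \emph{strategically analogous} in the sense of Feffer and Tokarski. We first show that, with additive values, every analogy is an affine change of allocations and prices. With one good and $N$ bidders, symmetric mechanisms analogous to standard auctions guarantee exactly $N/(2N-1)$ of optimal revenue. Yet one class of dominant-strategy auctions with discrete bids comes arbitrarily close to the optimum for all independent continuous priors. Our main result concerns a monopolist selling two or more goods to one buyer: no finite collection of classes, however complex their menus, guarantees any positive fraction of optimal revenue. For values in $[1,H]$, even $H^{o(1)}$ classes guarantee a vanishing fraction. With two goods, no class improves on the guarantee of pure bundling by more than a factor of order $(\log\log H)^{1/3}$.
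\end{abstract}

\section{Introduction}

Sellers rarely design a new mechanism for each sale. An auction house keeps its format and adjusts the reserve; a subscription service keeps its two-part tariff and adjusts the fee and the usage charges. One reason is that customers who have learned one version can then handle the others. \citet{FT} give this idea a precise form. They call two mechanisms \emph{strategically analogous} if relabeling each agent's actions and types turns one strategic problem into the other, and they show that knowledge of equilibrium then carries over. A seller who stays within one class of analogous mechanisms never asks her customers to start learning again.

The value of this advice depends on what it costs. Feffer and Tokarski ask whether one class can serve a seller who faces many different priors. For a single good and symmetric regular priors it can. For irregular priors they prove that a symmetric class containing a well-behaved standard auction cannot always be exactly optimal. This leaves open how large the loss is, whether a better class avoids it, and what happens with several goods. These questions are difficult because nothing requires a class to be simple. Its mechanisms may have infinitely many options, engineered so that different parameter values expose unrelated parts of the menu.

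This paper answers the three questions for buyers with additive values. The starting point is a description of all analogous classes. Theorem~\ref{th:affine} shows that any analogy can be realized by transforming each buyer's allocation affinely, changing her unit of money, and adding a fee and per-good surcharges.

We then consider one good. Theorem~\ref{th:standard} shows that, under the hypotheses of the Feffer--Tokarski impossibility result, the best guarantee is exactly $N/(2N-1)$ of optimal revenue. Second-price auctions with reserves attain it, and combining all the permitted classes does no better. This loss, however, is not caused by strategic analogy. Theorem~\ref{th:ladder} constructs one table of bid increments such that a seller who tunes only reserves and the unit of money approaches optimal revenue for all independent continuous priors, including irregular and asymmetric ones.

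Our main result, Theorem~\ref{th:main}, shows that no such construction is available to a monopolist with two or more goods. Whatever finite list of classes she prepares, there is a prior at which every mechanism on the list earns an arbitrarily small fraction of optimal revenue. The bound is uniform over all lists and, for two goods, nearly tight: the best class does little better in the worst case than selling the goods as a bundle. \citet{HN} showed that a multi-good seller must sometimes offer a complicated menu. We show that no fixed stock of complicated menus, adjusted in every way that preserves their strategic structure, is enough. She must sometimes present the buyer with a new problem.

Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:affine} characterizes analogy. Sections~\ref{sec:one} and~\ref{sec:many} treat one good and several goods; the latter also explains when competition among buyers changes the conclusion. Section~\ref{sec:discussion} discusses what remains open. Proofs are in the appendix.

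\section{Related literature}\label{sec:lit}

We build directly on \citet{FT}. The proofs of their Propositions~3 and~5 derive affine relations between particular auctions, and Theorem~\ref{th:affine} shows that this is a general phenomenon. Theorem~\ref{th:standard} strengthens their Proposition~5 from a failure of exact optimality to a sharp constant, under the same assumptions. Related equivalences for games of complete information are studied by \citet{MU}.

The single-good results rest on \citet{Myerson}. \citet{DFK} prove that a single posted price guarantees exactly $N/(2N-1)$ of optimal revenue from i.i.d.\ buyers. We use their guarantee and a smoothed two-point prior of the kind that makes it tight. What is new is that no standard payment rule, in any symmetric equilibrium, does better on that prior. This contrasts with \citet{DP}, who find that symmetric payment rules give great freedom when bidders are asymmetric. Auctions with finitely many bid levels are known to approximate optimal revenue \citep{BNS,MR}. Theorem~\ref{th:ladder} places all of them in one class by concatenation, a device that goes back to the universal functions of \citet{Birkhoff}.

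The main theorem belongs to the literature on simple and optimal multi-good mechanisms. \citet{BCKW} and \citet{HN} show that deterministic mechanisms, and menus of bounded size, guarantee no positive fraction of optimal revenue under correlation; see also \citet{PSW}. Their arguments bound the revenue of each simple mechanism by a multiple of the bundling revenue, at every prior. No such bound holds for analogous classes, since every mechanism belongs to one. \citet{DHN} obtain lower bounds on description length by counting mechanisms, whereas a class is a continuum with unbounded parameters. We combine a randomized version of the Hart--Nisan prior with a geometric argument that reduces this continuum to a finite list. Our volume estimate uses the enlarged-body technique of \citet{Dudley} and \citet{BI}.

Finally, other work asks when a single mechanism is easy to play \citep{Li,BL} or a single menu is easy to search \citep{YD}. We put no limit on the difficulty of any one mechanism and restrict only the number of distinct strategic problems.

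\section{Model}\label{sec:model}

\subsection{Mechanisms and revenue}

A seller has $m$ goods and faces $N$ buyers. An outcome gives each good to at most one buyer and specifies a nonnegative payment for each buyer. Buyer $i$'s type $t_i\in\R^m$ lists her values for the goods. Her utility is the total value of what she receives less her payment. For $m=1$ this is the auction environment of \citet{FT}. As there, types range over the whole space, while priors are concentrated on bounded sets of nonnegative values. All spaces are standard Borel and all maps are measurable.

A \emph{mechanism} $X$ consists of action sets $\mathcal A_i$ and a lottery over outcomes for each profile $a\in\mathcal A=\prod_i\mathcal A_i$. Write $x_i(a)\in[0,1]^m$ for buyer $i$'s probabilities of receiving the goods and $p_i(a)\in\R_+$ for her expected payment, so that
\[
U_i^X[t_i,a]=t_i\cdot x_i(a)-p_i(a).
\]
Every mechanism offers each buyer a \emph{nonparticipation action}, which gives $x_i=0$ and $p_i=0$ whatever the others do. An \emph{equilibrium} is a Bayes--Nash equilibrium, possibly mixed, in which every type best responds.

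For a collection $\mathcal C$ of mechanisms, $\Rev(\mathcal C,F)$ is the supremum of expected revenue at prior $F$ over members of $\mathcal C$ and their equilibria, and is zero if there are none. The supremum over all mechanisms is $\Opt(F)$.

\subsection{Analogy and guarantees}

We use strategic analogy in the form given by Corollary~1 of \citet{FT}.

\begin{definition}
Mechanisms $X$ and $X'$ are \textbf{strategically analogous} if there are bijections $\alpha_i:\mathcal A_i\to\mathcal A_i'$ and $\tau_i:\R^m\to\R^m$, and real functions $\kappa_i>0$ and $\lambda_i$ on $\R^m$, such that for all $i$, $t$ and $a$,
\begin{equation}\label{eq:analogy}
U_i^{X'}[t,\alpha(a)]=\kappa_i(t)\,U_i^X[\tau_i(t),a]+\lambda_i(t).
\end{equation}
A \textbf{class} is a nonempty collection of pairwise strategically analogous mechanisms.
\end{definition}

\begin{definition}
The \textbf{guarantee} of a collection $\mathcal C$ on a set of priors is the infimum of $\Rev(\mathcal C,F)/\Opt(F)$ over priors $F$ in that set with $\Opt(F)>0$.
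\end{definition}

Thus the seller commits to $\mathcal C$, learns the prior, and then selects both a mechanism and an equilibrium. Letting her select the equilibrium makes our negative results stronger. The positive results use dominant strategies.

\section{Characterizing strategic analogy}\label{sec:affine}

The definition allows arbitrary type bijections and type-dependent rescalings of utility. Our first result shows that this freedom adds nothing to affine maps.

\begin{theorem}\label{th:affine}
Action bijections $\alpha$ satisfy \eqref{eq:analogy} for some $\tau,\kappa,\lambda$ if and only if, for each buyer $i$, there are an invertible matrix $M_i$, vectors $d_i,\beta_i\in\R^m$, and numbers $\kappa_i>0$ and $f_i$ such that, for every $a$,
\begin{equation}\label{eq:affine}
x_i'(\alpha(a))=M_ix_i(a)+d_i,
\qquad
p_i'(\alpha(a))=\kappa_ip_i(a)+\beta_i\cdot x_i(a)+f_i.
\end{equation}
One can then take $\tau_i(t)=(M_i^\top t-\beta_i)/\kappa_i$.
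\end{theorem}

Intuitively, the preferences over action profiles that a buyer's types can have form a cone, and an analogy must preserve it. The directions in which the cone can be translated identify the allocation rule up to an affine map. The remaining direction identifies payments up to a change of units, surcharges $\beta_i$, and a fee $f_i$.

\begin{example}\label{ex:tariff}
One buyer selects a set of goods. If it is nonempty, she pays a fee $\phi>0$ and a price $r_j\ge0$ for each good $j$ in it. These two-part tariffs form a class: take $M$ to be the identity, $d=0$, $f=0$, $\kappa=\phi'/\phi$ and $\beta=r'-\kappa r$. The class contains pure bundling and approximates separate selling. When values are independent across goods, the better of these two earns at least $1/6$ of optimal revenue \citep{BILW}, so the class has a guarantee of at least $1/6$ on such priors.
\end{example}

\section{One good}\label{sec:one}

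Let $m=1$ and $N\ge2$. Call a distribution \emph{continuous} if its support is a compact interval in $\R_+$ and it has a density that is positive almost everywhere on that interval. In this section values are independent with continuous distributions. A prior is \emph{symmetric} if these distributions coincide.

\subsection{Standard auctions}

A mechanism is \emph{symmetric} if buyers have the same action set and permuting actions permutes allocation probabilities and expected payments. The next definition collects the conditions imposed by \citet{FT}.

\begin{definition}
A \textbf{standard auction} is a symmetric mechanism in which each buyer either stays out (action $\varnothing$) or bids in an interval $[\underline a,\infty)$, and the good goes to a highest bidder, chosen uniformly. It is \textbf{payment-regular} if:
\begin{enumerate}
\item given the others' actions, a buyer's expected payments conditional on winning and on losing, $\pi_w$ and $\pi_\ell$, are continuous in her bid on the sets of bids that can win and lose, respectively;
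\item given the set of participants, expected payments are locally bounded in the bids.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:standard}
Let $\mathcal S$ consist of all symmetric mechanisms that are strategically analogous to some standard, payment-regular auction. On symmetric priors and in symmetric equilibrium, the guarantee of $\mathcal S$ is exactly $N/(2N-1)$. The class of second-price auctions with a reserve attains it.
\end{theorem}

The collection $\mathcal S$ is the union of all classes covered by Proposition~5 of \citet{FT}. The theorem therefore gives a worst-case justification for tuning only the reserve. A seller who may redesign the payment rule for every prior still loses a third of optimal revenue with two bidders, and nearly half with many.

To see why, suppose that values are usually near $1$ and occasionally very large. The optimal auction pools the low values and makes a high bidder pay heavily for escaping the lottery. In a standard auction she can escape it by bidding slightly above the pool. A pooled bid wins each tie with probability at least $1/N$, so continuity implies that the slightly higher bid costs at most $N$ times as much. The seller must then give up either the low types or almost all revenue from the high ones.

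\subsection{Ladder auctions}

This argument relies on arbitrarily small raises. We now remove them.

\begin{definition}
A \textbf{ladder} $g$ specifies, for each buyer $i$, a nondecreasing unbounded sequence of nonnegative prices $g_i(0),g_i(1),\dots$. In the \textbf{ladder auction} $X[g]$, each buyer stays out or names a rung $k\ge0$. The highest rung wins, with ties broken uniformly, and only the winner pays. If winner $i$ is the only participant, she pays $g_i(0)$. Otherwise, let $k$ be the highest opposing rung and $s$ the number of opponents naming it. She pays $g_i(k)$ if she also named $k$, and $(g_i(k)+s\,g_i(k+1))/(s+1)$ if she named a higher rung.
\end{definition}

Naming $k$ yields $(t_i-g_i(k))/(s+1)$, and going higher adds $s(t_i-g_i(k+1))/(s+1)$. It is therefore dominant to name the highest rung whose price is at most one's value, and to stay out if there is none. For reserves $r\in\R_+^N$ and a unit $\kappa>0$, let $r+\kappa g$ be the ladder with prices $r_i+\kappa g_i(k)$. This changes payments to $\kappa p_i+r_ix_i$, so the auctions $X[r+\kappa g]$ form a class.

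\begin{theorem}\label{th:ladder}
There is a ladder $g$ such that the class $\{X[r+\kappa g]:r\in\R_+^N,\ \kappa>0\}$ has guarantee $1$, in dominant strategies, on all independent continuous priors. There is also a ladder common to all buyers for which the auctions with a common reserve have guarantee $1$, in symmetric dominant strategies, on all symmetric priors.
\end{theorem}

The ladder lists every finite table of rational prices, each at a much larger scale than the last. Choosing $\kappa$ brings one table into the range of actual values. Earlier tables are squeezed against the reserve and later ones are out of reach. The second class in the theorem consists of symmetric highest-bid-wins auctions, so the loss in Theorem~\ref{th:standard} disappears once the interval of bids is replaced by a discrete set. In particular, strategic analogy is no obstacle to approximate ironing.

\section{Several goods}\label{sec:many}

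\subsection{A single buyer}

Let $N=1$ and $m\ge2$, and allow values to be correlated across goods. One might hope to repeat the ladder construction, hiding every useful menu inside one master menu. Our main result rules this out.

\begin{theorem}\label{th:main}
There is a constant $C$, depending only on $m$, with the following property. For every $H\ge16$ and every union $\mathcal C$ of $J$ classes, some finitely supported prior $F$ on $[1,H]^m$ satisfies
\begin{equation}\label{eq:main}
\frac{\Rev(\mathcal C,F)}{\Opt(F)}
\le
C\left(\frac1{\log H}\right)^{\frac{2}{m(m+1)}}
+C\left(\frac{\log(J\log H)}{\log H}\right)^{\frac{m-1}{m+1}}.
\end{equation}
\end{theorem}

The classes may be chosen with knowledge of $H$, and their menus are unrestricted. Letting $H$ grow gives the first two statements below. The third compares the bound with pure bundling, which is itself a class.

\begin{corollary}\label{cor:main}
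Let $N=1$ and $m\ge2$.
\begin{enumerate}
\item Every finite union of classes has guarantee $0$ on finitely supported priors.
\item For each $\varepsilon>0$ there is $\gamma>0$ such that, for all large $H$, a guarantee of $\varepsilon$ on $[1,H]^m$ requires at least $H^\gamma$ classes.
\item For $m=2$ and $H\ge16$, pure bundling guarantees at least $c(\log H)^{-1/3}$ on $[1,H]^2$, and no class guarantees more than $C(\log\log H/\log H)^{1/3}$. Here $c,C>0$ are absolute constants.
\end{enumerate}
\end{corollary}

We sketch the argument. The prior has $L$ types, with $L$ of order $\log H$. Type $k$ has magnitude $2^k$, probability about $2^{-k}$, and a randomly drawn direction. A menu designed after the directions are drawn earns revenue of order $L^{(m-1)/(m+1)}$. A menu designed beforehand earns only a constant in expectation, because its revenues along any one direction telescope.

The difficulty is that the seller picks her parameters after the draw. Very large surcharges can make all but a thin slice of the menu unaffordable, and different slices can hold unrelated menus. We therefore distinguish two cases according to the set of lotteries that can be bought for what a type pays. While this set is thin, the seller is in effect missing one good, and earns at most order $L^{(m-2)/m}$. Once it contains a small ball, the low prices inside that ball pin down the surcharges. Up to a small error and a shift of scale, only polynomially many menus per class then remain, and none of them is likely to fit the random directions. The two cases give the two terms of \eqref{eq:main}.

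\subsection{Several buyers}

With competition, the answer depends on whether a buyer may find herself alone. Let $\Opt^{\mathrm{DS}}(F)$ be the supremum of revenue attainable in dominant strategies.

Suppose first that buyers may be absent. Designate a nonparticipation action for each buyer in each mechanism, and model an absent buyer as having type $0$ and taking that action. Say that a class \emph{respects absence} if any two members are analogous through bijections that match the designated actions.

\begin{corollary}\label{cor:absent}
Let $N,m\ge2$ and $H\ge16$, and take $J$ classes that respect absence. There is an i.i.d.\ prior on $\{0\}\cup[1,H]^m$ at which their dominant-strategy revenue, as a fraction of $\Opt^{\mathrm{DS}}$, is at most twice the right-hand side of \eqref{eq:main} with $NJ$ in place of $J$.
\end{corollary}

If rivals are always present, by contrast, the magnitude of their reports can select the menu that a buyer faces.

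\begin{proposition}\label{prop:rivals}
Let $N\ge2$ and $m\ge1$. There is a mechanism $X$ with the following property. If $X^\kappa$ denotes $X$ with all payments multiplied by $\kappa>0$, then the dominant-strategy revenue of the class $\{X^\kappa:\kappa>0\}$ equals $\Opt^{\mathrm{DS}}(F)$ for every prior $F$ with a joint density and bounded support in $\R_+^{mN}$.
\end{proposition}

Thus Corollary~\ref{cor:absent} would fail for priors with densities. Analogy is costly when the seller must screen a buyer along several dimensions with no help from anyone else's message.

\section{Discussion}\label{sec:discussion}

The price of strategic analogy varies sharply across environments. With one good, it can be made arbitrarily small, although standard formats lose up to half of revenue. With several goods and one buyer, it is unbounded. Example~\ref{ex:tariff} shows that correlation is essential to this conclusion, so the case for a fixed format is much stronger when values are independent across goods.

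The positive constructions also bear on the definition itself. The analogies in Theorem~\ref{th:ladder} and Proposition~\ref{prop:rivals} are easy to explain, since they only change reserves and units. What is demanding is the premise that participants understand the base mechanism at every scale. A refinement intended to exclude these constructions should therefore limit that premise, for instance to a range of types that participants have experienced. Any refinement makes classes smaller, so our negative results would continue to hold.

Two quantitative questions remain. We do not know whether the factor $(\log\log H)^{1/3}$ in Corollary~\ref{cor:main} is necessary, or whether the first exponent in \eqref{eq:main} is tight for three or more goods.

\appendix
\section{Omitted proofs}

\subsection{Proof of Theorem~\ref{th:affine}}

Fix a buyer and drop her index.

$(\Leftarrow)$. Under \eqref{eq:affine},
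\[
t\cdot x'(\alpha(a))-p'(\alpha(a))
=\kappa\left[\frac{M^\top t-\beta}{\kappa}\cdot x(a)-p(a)\right]+t\cdot d-f,
\]
which is \eqref{eq:analogy} with the stated bijection $\tau$.

$(\Rightarrow)$. Let $W$ be the vector space of real functions on $\mathcal A$ modulo constants. Let $\xi(t),\pi\in W$ be represented by $t\cdot x$ and $p$, and let $\xi'(t),\pi'\in W$ be represented by $t\cdot x'\circ\alpha$ and $p'\circ\alpha$. The maps $\xi,\xi'$ are linear; call their images $V,V'$. Define
\[
S=\{s(v-\pi):s>0,\ v\in V\},
\]
and define $S'$ likewise. Condition \eqref{eq:analogy} says that $\xi'(t)-\pi'=\kappa(t)(\xi(\tau(t))-\pi)$ for all $t$. Since $\tau$ is onto, $S=S'$.

If $\pi\in V$, then $S=V$. Otherwise, $S=\{v-s\pi:v\in V,\ s>0\}$ is an open half-space of $V\oplus\R\pi$ with boundary $V$. In both cases $V=\{w\in W:S+w=S\}$. The same holds for $V'$, so $V=V'$. Two linear surjections from $\R^m$ onto the same space differ by an automorphism of $\R^m$. Hence $\xi'(t)=\xi(M^\top t)$ for an invertible $M$, which is the first equation in \eqref{eq:affine}. Finally, $-\pi'\in S'=S$, so $\pi'=\kappa\pi+\xi(\beta)$ for some number $\kappa>0$ and vector $\beta$. This is the second equation. \qed

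\subsection{Proof of Theorem~\ref{th:standard}}

\citet{DFK} prove that, with $N$ i.i.d.\ buyers, optimal revenue is at most $2-1/N$ times the revenue of the best single price offered to all of them. A second-price auction with that price as its reserve earns at least as much as the price does. These auctions form a class contained in $\mathcal S$, which gives the lower bound.

For the upper bound, let $X\in\mathcal S$ be analogous to the standard, payment-regular auction $X^0$, whose allocation probabilities and payments are $q_i$ and $p_i^0$. Write \eqref{eq:affine} with $X^0$ as the original mechanism and $X$ as the transformed one.

\emph{Step 1: $X$ is a highest-bid-wins auction up to scale.}
We follow an argument of \citet{FT}. The preimage of a nonparticipation action of $X$ makes $q_i$ independent of the opponents' actions. No bid does this, since it wins with probability $1$ when alone and $1/N$ when all tie. The preimage is therefore $\varnothing$, and $d_i=f_i=0$. Since $q_i$ attains $1$, we have $0<M_i\le1$.

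Now let all buyers take the same action in $X$, other than nonparticipation. Their preimages are bids, so some $q_i$ is positive. By symmetry of $X$, all $q_i$ are positive, and so the bids coincide. Hence the action bijection is common to all buyers, and so is $M_i=M$. Label the actions of $X$ by their preimages. Payoffs in $X$ are then $M(t_iq_i-\bar p_i)$, where
\[
\bar p_i=(\kappa_ip_i^0+\beta_iq_i)/M\ge0.
\]
Dividing by $M$ preserves equilibria and weakly raises revenue, so it suffices to study the auction with allocation $q$ and payments $\bar p$.

\emph{Step 2: a small raise multiplies payments by at most $N$.}
We claim that, for every bid $b$ and opposing profile $z$,
\begin{equation}\label{eq:raise}
\lim_{b'\downarrow b}\bar p_i(b',z)\le N\,\bar p_i(b,z).
\end{equation}
Write $\bar p_i=q_i\bar\pi_w+(1-q_i)\bar\pi_\ell$, where $\bar\pi_w=(\kappa_i\pi_w+\beta_i)/M$ and $\bar\pi_\ell=\kappa_i\pi_\ell/M\ge0$. If $b$ is not tied with the highest opposing bid, continuity shows that the limit is $\bar p_i(b,z)$. If it is tied, the limit is $\bar\pi_w(b,z)$, which is therefore nonnegative. Since $q_i(b,z)\ge1/N$, we get $\bar p_i(b,z)\ge\bar\pi_w(b,z)/N$.

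\emph{Step 3: equilibrium bids are ordered and bounded.}
Fix a symmetric equilibrium at a symmetric prior, and order actions with $\varnothing$ lowest. Let $\mu$ be the distribution of a buyer's action. Let $Q(b)$ and $P(b)$ be the winning probability and expected payment from $b$ against $N-1$ independent draws from $\mu$. Every type mixes over pure best responses, and so has one.

Suppose $b$ is a pure best response for type $t$. We claim that types below $t$ almost surely choose actions no higher than $b$. Adding incentive constraints gives $Q(b')\le Q(b)$ for every pure best response $b'$ of a lower type. On the other hand, $\mu$-almost every $b'>b$ satisfies $\mu((b,b'])>0$. For such $b'$, with positive probability all opponents bid in $(b,b']$, so $Q(b')>Q(b)$. This proves the claim.

Applying the claim to the top of the support shows that bids are almost surely bounded, say by $\bar b$. Local boundedness makes $\bar p_i(b',z)$ uniformly bounded for $b'\in[b,b+1]$ and opposing bids at most $\bar b$. Bounded convergence and \eqref{eq:raise} now give, for every bid $b$,
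\begin{equation}\label{eq:raise2}
\lim_{b'\downarrow b}P(b')\le NP(b).
\end{equation}

\emph{Step 4: a prior at which the bound binds.}
Let $H\ge2$ and $t_0=1+1/H$. Each value is uniform on $[H,H+1]$ with probability $1/(NH)$, uniform on $[1,H+1]$ with probability $H^{-2}$, and uniform on $[1,t_0]$ otherwise. This distribution is continuous. The probability $\rho$ of exceeding $t_0$ is at most $1/(NH)+H^{-2}$. Offering the price $H$ to $N-1$ buyers in turn, and then the price $1$ to the last, earns at least
\[
H\Bigl(1-\bigl(1-\tfrac1{NH}\bigr)^{N-1}\Bigr)+(1-\rho)^{N-1}\ \longrightarrow\ 2-\frac1N
\qquad\text{as }H\to\infty.
\]

Now take a symmetric equilibrium of the auction, and a pure best response $b$ of type $t_0$. If $b=\varnothing$, lower types almost surely stay out, and revenue is at most $N\rho(H+1)\le1+O(1/H)$. Otherwise $b$ is a bid with $P(b)\le t_0$. By Step~3, any higher bid wins with probability at least $(1-\rho)^{N-1}\ge1-N\rho$. By \eqref{eq:raise2}, each type $t\ge0$ then has equilibrium utility at least $t(1-N\rho)-Nt_0$, and so pays at most $tN\rho+Nt_0$. Types below $t_0$ pay at most $t_0$ in total, because there is one good. Revenue is therefore at most
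\[
t_0+N\rho\bigl((H+1)N\rho+Nt_0\bigr)=1+O(1/H).
\]
Neither bound depends on $X$ or the equilibrium. Letting $H\to\infty$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:ladder}}

\emph{Step 1: the ladder.}
A \emph{table} is a finite array $(\omega_i(k))_{i\le N,\,0\le k\le\bar k}$ of positive rationals, strictly increasing in $k$. There are countably many tables. Start with $g_i(0)=0$ and append the tables one after another. Multiply each by a factor large enough that its smallest entry exceeds all earlier entries by at least $1$. For the symmetric statement, use only tables that do not depend on $i$.

\emph{Step 2: a nearly optimal target.}
Let buyer $i$'s support be $[\underline v_i,\bar v_i]$. We use two results of \citet{Myerson} about the ironed virtual values $\bar\varphi_i$, which are nondecreasing and at most $\bar v_i$. First, $\Opt(F)=\E\max\{0,\bar\varphi_1(t_1),\dots,\bar\varphi_N(t_N)\}$. Second, suppose an incentive-compatible auction leaves the lowest types zero utility and its allocation almost surely depends only on ironed virtual values. Then its revenue is the expected ironed virtual value of the winner, counted as zero when there is no sale.

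Fix $\varepsilon>0$ and an integer $\bar k>\max_i\bar v_i/\varepsilon$. For $0\le k\le\bar k$, put
\[
\gamma_i(k)=\inf\{v\in[\underline v_i,\bar v_i]:\bar\varphi_i(v)\ge k\varepsilon\},
\]
with $\gamma_i(k)=\bar v_i$ if the set is empty. In particular $\gamma_i(\bar k)=\bar v_i$. Extend $\gamma$ to a ladder in any way. In $X[\gamma]$, buyer $i$ almost surely stays out if $\bar\varphi_i(t_i)<0$ and otherwise names rung $\lfloor\bar\varphi_i(t_i)/\varepsilon\rfloor<\bar k$. Revenue is therefore at least $\Opt(F)-\varepsilon$.

\emph{Step 3: approximating the target.}
Set $r_i=\gamma_i(0)$. For $\eta>0$, choose a table with
\[
\gamma_i(k)<r_i+\omega_i(k)<\gamma_i(k)+\eta\qquad(0\le k\le\bar k),
\]
and let $\kappa$ be the reciprocal of the factor applied to it in Step~1. In $r+\kappa g$, the rungs of this table have prices $r_i+\omega_i(k)$, and all earlier rungs have prices in $[r_i,r_i+\eta)$. Fix values in the support with no $t_i$ equal to any $\gamma_i(k)$. For all small $\eta$, the same buyers participate as in $X[\gamma]$, and each names the rung of the table that corresponds to her rung there. The allocation is the same, and the winner's payment differs by at most $\eta$. Payments are bounded by values, so revenue converges to that of $X[\gamma]$ as $\eta\to0$. At a symmetric prior, $\gamma$, $r$ and the table can all be taken independent of $i$. \qed

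\subsection{Proof of Theorem~\ref{th:main}}

Throughout, $c$ and $C$ are positive constants that depend only on $m$ and may change from line to line. Norms are Euclidean or operator norms. We use the theorem of \citet{John}: a convex body in $\R^m$ contains an ellipsoid whose dilation by the factor $m$ about its center contains the body.

For a one-buyer mechanism, let $D\subseteq[0,1]^m$ be the convex hull of its allocations. For $x\in D$, let $P(x)$ be the infimum of the expected payment over finite mixtures of actions with expected allocation $x$. The function $P$ is convex and nonnegative, and $P(0)=0$. Define
\[
K(s)=\{x\in D:P(x)\le s\},\qquad u(t)=\sup_{x\in D}\{t\cdot x-P(x)\}.
\]
The sets $K(s)$, $s\ge0$, are convex, nested, and contain $0$. The function $u$ is the buyer's indirect utility. Call $(x,p)$ a \emph{choice} of type $t\ne0$ if it results from an optimal pure action. Every choice satisfies $x\in K(p)$, $p\le\sqrt m\,|t|$, and
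\begin{equation}\label{eq:choice}
p\le u(2t)-2u(t),
\qquad
\dist\bigl(x,K(p/2)\bigr)\ge\frac{p}{2|t|}.
\end{equation}
The first inequality follows from $u(2t)\ge2t\cdot x-p$ and $u(t)=t\cdot x-p$. The second holds because $t\cdot(x-x')\ge p-P(x')\ge p/2$ for all $x'\in K(p/2)$. We begin with two lemmas.

\begin{lemma}\label{lem:volume}
Let $1\le\ell\le m$, and let $B\subset\R^\ell$ be the ball of radius $\sqrt m$ about $0$. If $0\in K\subseteq K'\subseteq B$ are convex and some $x\in K'$ has distance at least $s\geq 0$ from $K$, then
\[
\vol(K'+B)-\vol(K+B)\ge c\,s^{(\ell+1)/2}.
\]
\end{lemma}

\begin{proof}
Assume $s>0$, and note that $s\le\sqrt m$. There is a unit vector $y$ with $y\cdot x\ge\sup_{x'\in K}y\cdot x'+s$. The cap $\{z\in x+B:y\cdot(z-x)>\sqrt m-s\}$ lies in $K'+B$ and is disjoint from $K+B$. It contains a cone of height $s$ whose base has radius at least $\sqrt s$, which gives the bound.
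\end{proof}

\begin{lemma}\label{lem:sums}
For $k=1,\dots,L$, let $(x_k,p_k)$ be a choice of a type of norm $2^k$, and put $w_k=2^{-k}p_k$. Call $k$ \textbf{thin} if $K(p_k)$ contains no ball of radius $1/L$. Then
\[
(i)\ \ \sum_{k}w_k^{(m+1)/2}\le C,
\qquad\qquad
(ii)\ \ \sum_{k\ \mathrm{thin}}w_k\le CL^{(m-2)/m}.
\]
\end{lemma}

\begin{proof}
$(i)$ For $j\in\mathbb Z$, let $\Delta_j=\vol(K(2^j)+B)-\vol(K(2^{j-2})+B)$, with $B\subset\R^m$. These numbers are nonnegative, and $\sum_j\Delta_j\le C$ by telescoping. If $(x,p)$ is a choice of $t$ with $2^{j-1}<p\le2^j$, then $x\in K(2^j)$ and $K(2^{j-2})\subseteq K(p/2)$. So \eqref{eq:choice} and Lemma~\ref{lem:volume} give
\begin{equation}\label{eq:delta}
(p/|t|)^{(m+1)/2}\le C\Delta_j.
\end{equation}
Group the indices with $p_k>0$ by this value of $j$. If $k_0$ is the smallest index of a group, every $k$ in the group has $w_k\le2^{1+k_0-k}w_{k_0}$. The group therefore contributes at most $Cw_{k_0}^{(m+1)/2}\le C\Delta_j$. Now sum over $j$.

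$(ii)$ The sets $K(p_k)$ with $k$ thin are nested. By John's theorem, the largest lies in a slab of width $\delta=2m/L$. It contains $0$, so all of them lie within distance $\delta$ of one hyperplane through the origin. Let $\Pi$ be the orthogonal projection onto that hyperplane. Thin indices with $w_k<8\delta$ contribute at most $16m$. For every other thin index, \eqref{eq:choice} gives
\[
\dist\bigl(\Pi x_k,\Pi K(p_k/2)\bigr)\ge w_k/2-2\delta\ge w_k/4.
\]
Repeat the proof of $(i)$ for these indices, using the sets $\Pi K(s)$ and Lemma~\ref{lem:volume} with $\ell=m-1$. This yields $\sum w_k^{m/2}\le C$, and H\"older's inequality gives $(ii)$.
\end{proof}

\emph{Step 1: a random prior with high optimal revenue.}
Let $T$ be a positive integer, $n=\lceil c_0T^{(m-1)/2}\rceil$, and $L=nT$; assume $L\ge3$. If $c_0=c_0(m)>0$ is small enough, there is a set $Y$ of $n$ unit vectors, with all coordinates at least $1/(2\sqrt m)$, such that $y\cdot y'\le1-1/T$ for distinct $y,y'\in Y$. Indeed, the balls of radius $\sqrt{2/T}$ around a maximal such set cover a fixed region of the sphere. Draw $y_1,\dots,y_L$ independently and uniformly from $Y$. Let $F$ give type $t_k=2^ky_k$ probability $2^{-k}$ for $k<L$ and $2^{1-L}$ for $k=L$.

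Split the indices into $T$ consecutive rounds of length $n$. Call $k$ \emph{fresh} if $y_k$ has not appeared earlier in its round. The expected number of fresh indices is at least $(1-1/e)L$, and the number is at most $L$. Hence, with probability greater than $1/2$, at least $L/4$ are fresh.

For each fresh $k$ in round $\rho\in\{1,\dots,T\}$, offer the lottery $\frac{T+\rho}{2T}y_k$ at the price $2^k/(4T)$. Type $t_k$ values this lottery at least $2^k/(2T)$ more than any earlier one, and than receiving nothing. For earlier rounds this is because their coefficients are smaller by at least $1/(2T)$. Within her round it follows from $y\cdot y'\le1-1/T$. She thus strictly prefers her lottery to every cheaper option and pays at least $2^k/(4T)$. With probability greater than $1/2$, therefore,
\begin{equation}\label{eq:opt}
\Opt(F)\ge\frac L4\cdot\frac1{4T}\ge cL^{(m-1)/(m+1)}.
\end{equation}

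\emph{Step 2: finitely many labels, fixed before the draw.}
By Theorem~\ref{th:affine}, the sets $D$ of the members of a class are affine images of one another. If they have empty interior, every index is thin and Lemma~\ref{lem:sums}$(ii)$ will suffice. For each other class, fix one member. By John's theorem, we can change coordinates affinely so that its set $D_0$ contains the open unit ball and lies in the ball of radius $m$. Let $P_0$ be its price function in these coordinates. By Theorem~\ref{th:affine}, every member of the class satisfies
\begin{equation}\label{eq:member}
D=MD_0+d,\qquad P(Mz+d)=\kappa P_0(z)+h(z)\quad(z\in D_0),
\end{equation}
for an invertible $M$, a vector $d$, a number $\kappa>0$, and an affine function $h$. Here we use that taking mixtures commutes with affine maps. Since $D\subseteq[0,1]^m$, we have $\|M\|\le\sqrt m$.

Choose $G\subset D_0$ with at most $(CL)^m$ points such that every point of $D_0$ is within $1/(10m^{3/2}L)$ of $G$. Choose a set $\mathcal M$ of at most $(CL)^{m^2}$ matrices that is $1/L$-dense among, and contained in, the matrices of norm at most $\sqrt m$. A \emph{label} $\nu$ consists of a class, an affinely independent tuple $S=(z_0,\dots,z_m)$ from its set $G$, and a matrix $\hat M\in\mathcal M$. There are at most $JL^C$ labels.

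Let $\lambda_0(z),\dots,\lambda_m(z)$ be the barycentric coordinates of $z$ with respect to $S$, and define
\[
R_S(z)=\max\Bigl\{0,\ P_0(z)-\sum_{l}\lambda_l(z)P_0(z_l)\Bigr\},
\qquad
\psi_S(s,\zeta)=\sup_{z\in D_0}\{\zeta\cdot z-sR_S(z)\}.
\]
The function $\psi_S$ is nonincreasing in $s>0$ and $m$-Lipschitz in $\zeta$. Since $R_S\ge0$ and $R_S(z_0)=0$, it satisfies $|\psi_S(s,\zeta)|\le m|\zeta|$. For $j\in\mathbb Z$ and $y\in Y$, put
\[
a_{\nu,j}(y)=2\psi_S(2^{j-1},\hat M^\top y)-2\psi_S(2^{j+1},\hat M^\top y).
\]
These numbers are nonnegative, and telescoping gives
\begin{equation}\label{eq:telescope}
\sum_{j\in\mathbb Z}a_{\nu,j}(y)\le C_0:=8m^{3/2}.
\end{equation}

\emph{Step 3: the labels bound every member's revenue.}
Fix a realization of the directions, a mechanism in $\mathcal C$, and choices $(x_k,p_k)$ of the types $t_k$. Suppose some index is not thin, and let $s_0$ be the smallest $p_k$ among such indices. Each of them satisfies $s_0\le p_k\le\sqrt m\,2^k$. Hence all but at most $C\log L$ of them satisfy $2^k\ge Ls_0$; call these indices \emph{late}.

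The set $K(s_0)$ contains a ball of radius $1/L$, with center $o$ say. Let $e_1,\dots,e_m$ be the standard basis. Choose $z_0,\dots,z_m\in G$ whose images under $z\mapsto Mz+d$ are within $1/(10mL)$ of
\[
o,\quad o+e_1/(2L),\quad\dots,\quad o+e_m/(2L).
\]
These images lie in the ball, so their prices are in $[0,s_0]$. The matrix of their differences from the first image is within $1/(4L)$ of $I/(2L)$ in norm, so it has an inverse of norm at most $4L$. Thus $S=(z_0,\dots,z_m)$ is affinely independent. Barycentric coordinates are affine invariants and $D$ lies in the unit cube, so $\sum_l|\lambda_l(z)|\le CL$ on $D_0$.

Because $h$ is affine, \eqref{eq:member} implies
\[
P(Mz+d)=\kappa\Bigl(P_0(z)-\sum_l\lambda_l(z)P_0(z_l)\Bigr)+\sum_l\lambda_l(z)P(Mz_l+d).
\]
The last sum is at most $CLs_0$ in absolute value. Since $P\ge0$, it follows that $|P(Mz+d)-\kappa R_S(z)|\le CLs_0$ on $D_0$. The surcharges and the fee have now been eliminated. Substituting into the definition of $u$ gives, for all $k$ and all $y\in Y$,
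\begin{equation}\label{eq:approx}
\bigl|2^{-k}u(2^ky)-y\cdot d-\psi_S(\kappa2^{-k},M^\top y)\bigr|\le CLs_02^{-k}.
\end{equation}
Choose $\hat M\in\mathcal M$ within $1/L$ of $M$, let $\nu$ be the resulting label, and let $j$ satisfy $2^j\le\kappa<2^{j+1}$. By \eqref{eq:choice}, \eqref{eq:approx}, and the monotonicity and Lipschitz properties of $\psi_S$,
\begin{align}
w_k&\le2\bigl[2^{-k-1}u(2^{k+1}y_k)-2^{-k}u(2^ky_k)\bigr]\notag\\
&\le a_{\nu,j-k}(y_k)+C/L+CLs_02^{-k}.\label{eq:late}
\end{align}
Summed over late indices, the last two terms total at most $C$.

\emph{Step 4: no label fits the random directions.}
Let $\Lambda=\log(JL)\ge1$ and $\theta=\Lambda^{-2/(m+1)}\le1$. For each label $\nu$ and integer $j$, define
\[
Z_{\nu,j}=\sum_{k=1}^L\min\{1,\ a_{\nu,j-k}(y_k)/\theta\},
\qquad
\mu_{\nu,j}=\sum_{k=1}^L\E\,a_{\nu,j-k}(y_k).
\]
The $y_k$ are identically distributed, so \eqref{eq:telescope} gives $\mu_{\nu,j}\le C_0$ and $\sum_j\mu_{\nu,j}\le C_0L$. Independence and the inequality $e^s\le1+2s$ on $[0,1]$ give $\E\,e^{Z_{\nu,j}}\le e^{2\mu_{\nu,j}/\theta}$. Using $e^s-1\le se^s$, we can sum over all labels and all integers $j$:
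\[
\E\sum_{\nu,j}\bigl(e^{Z_{\nu,j}}-1\bigr)\le JL^C\cdot\frac{2C_0L}{\theta}\,e^{2C_0/\theta}.
\]
All terms are nonnegative. By Markov's inequality, with probability at least $3/4$ we have $Z_{\nu,j}\le C(\Lambda+1/\theta)$ for all $\nu$ and $j$ simultaneously. Since $\theta\Lambda\ge1$, this implies
\begin{equation}\label{eq:uniform}
\sum_{k=1}^L\min\{\theta,\ a_{\nu,j-k}(y_k)\}\le C\theta\Lambda
\qquad\text{for all }\nu\text{ and }j.
\end{equation}

\emph{Step 5: conclusion.}
Fix directions satisfying both \eqref{eq:opt} and \eqref{eq:uniform}; they exist because the two probabilities sum to more than one. Take any mechanism in $\mathcal C$ and any choices, and split the indices into four groups.
\begin{enumerate}
\item Thin indices contribute at most $CL^{(m-2)/m}$ to $\sum_kw_k$, by Lemma~\ref{lem:sums}$(ii)$.
\item Other indices with $w_k>\theta$ contribute at most $C\theta^{-(m-1)/2}$, by Lemma~\ref{lem:sums}$(i)$.
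\item Late indices with $w_k\le\theta$ contribute at most $C\theta\Lambda$, by \eqref{eq:late} and \eqref{eq:uniform}.
\item At most $C\log L\le C\Lambda$ indices remain, and each contributes at most $\theta$.
\end{enumerate}
Now $\theta^{-(m-1)/2}=\theta\Lambda=\Lambda^{(m-1)/(m+1)}$. Equilibrium revenue is an average, over choices, of quantities no larger than $2\sum_kw_k$. Hence
\[
\Rev(\mathcal C,F)\le CL^{(m-2)/m}+C\Lambda^{(m-1)/(m+1)}.
\]
Since $\frac{m-1}{m+1}-\frac{m-2}{m}=\frac{2}{m(m+1)}$, dividing by \eqref{eq:opt} gives
\[
\frac{\Rev(\mathcal C,F)}{\Opt(F)}\le CL^{-\frac2{m(m+1)}}+C\left(\frac{\log(JL)}{L}\right)^{\frac{m-1}{m+1}}.
\]

The prior is supported in $[m^{-1/2},2^L]^m$. Rescaling all values and payments by one constant preserves classes and revenue ratios, so the same bound holds for some prior on $[1,\sqrt m\,2^L]^m$. Choose the largest $T$ with $\sqrt m\,2^L\le H$. For $H$ above a threshold depending only on $m$, we have $L\ge3$ and $c\log H\le L\le C\log H$, which proves \eqref{eq:main}. Below the threshold, \eqref{eq:main} holds trivially for $C$ large enough. \qed

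\subsection{Proof of Corollary~\ref{cor:main}}

Parts $(i)$ and $(ii)$, and the upper bound in $(iii)$, follow directly from \eqref{eq:main}. For the lower bound, fix a prior on $[1,H]^m$ and let $R\ge1$ be the supremum of bundling revenue. Since $|t|$ is at most the value of the bundle, $\Pr(|t|\ge s)\le R/s$ for all $s>0$. Take any mechanism and equilibrium. By \eqref{eq:delta}, payments in $(2^{j-1},2^j]$ come only from types with $|t|\ge c\,2^j\Delta_j^{-2/(m+1)}$, and do not occur if $\Delta_j=0$. They therefore contribute at most $CR\Delta_j^{2/(m+1)}$ to revenue. Payments of at most $1$ contribute at most $R$, and no payment exceeds $mH$. Summing over the at most $C\log H$ remaining values of $j$, with H\"older's inequality and $\sum_j\Delta_j\le C$, gives
\[
\Opt(F)\le CR\,(\log H)^{(m-1)/(m+1)}.
\]
Now set $m=2$. \qed

\subsection{Proof of Corollary~\ref{cor:absent}}

For each mechanism and each buyer $i$, fix the other buyers at their designated actions. This gives a one-buyer mechanism, in which a dominant strategy of $i$ is an equilibrium. Because the classes respect absence, these one-buyer mechanisms form a union $\mathcal C'$ of at most $NJ$ classes. Let $F$ be the prior that Theorem~\ref{th:main} provides for $\mathcal C'$. Let each buyer independently be present with probability $\eta$, with type drawn from $F$, and absent otherwise.

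A buyer playing a dominant strategy pays at most $mH$ in expectation against any opposing actions, since she could stay out. Every mechanism in the original classes thus earns at most
\[
N\eta\Rev(\mathcal C',F)+N^2\eta^2mH.
\]
On the other hand, the seller can run any one-buyer mechanism when exactly one buyer participates, and sell nothing otherwise. This has dominant strategies whenever the one-buyer mechanism has an equilibrium. Hence $\Opt^{\mathrm{DS}}\ge N\eta(1-\eta)^{N-1}\Opt(F)$. Taking $\eta$ small gives the result. \qed

\subsection{Proof of Proposition~\ref{prop:rivals}}

Let $\mathcal D$ be the set of direct mechanisms in which truthful reporting is dominant and yields nonnegative utility at every profile. By the revelation principle, $\Opt^{\mathrm{DS}}$ is the supremum of truthful revenue over $\mathcal D$. In any such mechanism, a report with all coordinates negative receives nothing and pays nothing, and payments are uniformly bounded on bounded sets of reports.

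\emph{Step 1: a countable family suffices.}
For each integer $h\ge1$, the total payment functions of mechanisms in $\mathcal D$ form a bounded subset of $L^\infty([0,h]^{mN})$. This subset is weak$^*$ separable because $L^1$ is separable. Hence some countable $\mathcal D_0\subset\mathcal D$ has supremum revenue $\Opt^{\mathrm{DS}}(F)$ at every prior $F$ in the statement.

For $Z\in\mathcal D_0$ and rational $\eta>0$, let $Z^\eta$ subtract $\eta$ from every coordinate of every report, run $Z$, and charge an extra $\eta$ per good received. Then $Z^\eta\in\mathcal D$, and it gives nothing to a report whose coordinates are all below $\eta$. Translation is continuous in $L^1$, so as $\eta\to0$ the lower limit of its revenue at $F$ is at least the revenue of $Z$.

\emph{Step 2: combining the family.}
Enumerate the triples $(Z,\eta,h)$ with $h>\eta$ an integer. To each, attach the mechanism $Z^\eta$ and the zone $\{t\in\R^m:\eta\le\max_jt_j\le h\}$. Rescale values and payments in the $n$th triple so that the lower end of its zone exceeds the upper end of the previous zone. Call the resulting mechanism $Z_n$ and its zone $B_n$. In $X$, buyer $i$ receives her allocation and payment under $Z_n$ if all her opponents report in $B_n$. If there is no such $n$, she receives and pays nothing.

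A buyer's own report does not affect which $Z_n$ applies to her, so truthful reporting is dominant and yields nonnegative utility. To check feasibility, suppose $Z_n$ applies to one buyer and $Z_{n'}$ to another, with $n<n'$. The second buyer is an opponent of the first, so her report lies in $B_n$, and $Z_{n'}$ gives her nothing. All goods are therefore allocated according to a single $Z_n$.

\emph{Step 3: revenue.}
Let $\kappa$ undo the rescaling of the triple $(Z,\eta,h)$. In $X^\kappa$ it is dominant for type $t$ to report $t/\kappa$, and the outcome agrees with that of $Z^\eta$ whenever all types lie in the original zone. Take $h$ above all values in the support of $F$. Since $F$ has a density, the probability of this event tends to one as $\eta\to0$. Payments are bounded, so the class earns at least the revenue of each $Z\in\mathcal D_0$. \qed

\end{document}
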